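\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\clip}{\mathrm{clip}_L}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\Y}{\mathbf{y}}
\newcommand{\Z}{\mathbf{z}}
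\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{The Optimal Complexity of Decentralized Optimization\\ on the Stiefel Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a network of $n$ agents that seeks a stationary point of the average of smooth non-convex functions on the Stiefel manifold $\St(d,r)$. Let $L$ be the smoothness constant, $\Delta$ the initial gap and $\gamma$ the spectral gap. We give a gradient tracking method with feasible iterates that brings the squared gradient norm and the consensus error below $\epsilon$ with $\cO(L\Delta/\epsilon)$ gradients per agent and $\cO(L\Delta/(\epsilon\sqrt\gamma))$ communication rounds, after a logarithmic warm-up. The constants are absolute: they do not involve $n$, $d$, $r$ or a bound on the local gradients. With single-step consensus the method converges at rate $\cO(1/(\gamma K))$. With stochastic gradients of bounded variance it attains the optimal sample complexity. We prove matching lower bounds on the Stiefel manifold, against randomized algorithms, for every $r$ and over the whole possible range of $\Delta$.
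\end{abstract}

\section{Introduction}
Principal component analysis, dictionary learning and the training of orthogonal layers all optimize over matrices with orthonormal columns. When the data are spread over a network without a server, these tasks take the form
\begin{equation}\label{prob}
\min\ \frac1n\sum_{i=1}^n f_i(x_i)\qquad \text{s.t.}\quad x_1=\dots=x_n,\quad x_i\in\M,
\end{equation}
where $\M=\St(d,r)=\{x\in\R^{d\times r}:x^\top x=I_r\}$ and only agent $i$ has access to $f_i$. We write $f=\frac1n\sum_i f_i$.

Chen, Garcia, Hong and Shahrampour \cite[Theorem 5.2]{CGHS} proved that their gradient tracking method DRGTA solves \eqref{prob} at rate $\cO(1/K)$. Their analysis keeps \emph{every} agent close to the mean. For this it uses on the order of $\gamma^{-1}\log n$ communication rounds per iteration, and the stated rate carries a factor $r^2(L_G+2D)$. Here $L_G$ is a Lipschitz constant of the Riemannian gradients and $D$ bounds the local gradients in Frobenius norm. This paper asks how much of this cost is necessary.

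\subsection{Our Contributions}
We show that the constraint costs only an absolute constant. The constant $L$ below, defined in Assumption~\ref{as:smooth}, can be taken to be $L_G$. The quantity $\zeta^2$ is the variance of the local gradients across agents at the starting point.

(1) We propose a polar gradient tracking method (Algorithm~\ref{alg}). With one communication round per iteration and stepsize $\gamma/(160L)$ it converges at rate $\cO((L\Delta+\zeta^2)/(\gamma K))$ from a common starting point (Corollary~\ref{cor:single}). More generally, the agents need only start within root-mean-square distance $1/6$ of their mean. This region contains the one in \cite{CGHS}.

(2) With accelerated gossip the method needs
\[
\cO\Big(1+\frac{L\Delta}{\epsilon}\Big)\ \text{gradients per agent}\quad\text{and}\quad
\cO\Big(\frac1{\sqrt\gamma}\Big[1+\frac{L\Delta}{\epsilon}+\log\Big(1+\frac{\zeta^2}{\epsilon}\Big)\Big]\Big)\ \text{communication rounds}.
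\]
For stochastic gradients of variance $\Xi^2$, the first bound is multiplied by $1+\Xi^2/(n\epsilon)$ and the second by at most $\log(2+\min\{n,\Xi^2/\epsilon\})$ (Corollary~\ref{cor:opt}). We assume neither bounded noise nor uniformly bounded heterogeneity.

(3) We show that $L\Delta/\epsilon$ rounds of gradients, $L\Delta/(\epsilon\sqrt\gamma)$ rounds of communication and $L\Delta\Xi^2/(n\epsilon^2)$ samples per agent are necessary, up to absolute constants (Theorem~\ref{thm:lower}). When the noise is large, the logarithmic factor in (2) is also necessary for methods that draw one sample per agent and round.

\subsection{Related works}
\textbf{Methods on manifolds.} Deng and Hu \cite{DH} extended the multi-step analysis of \cite{CGHS} to compact submanifolds. Hu and Deng \cite{HD} then proved a rate $\cO(1/K)$ with single-step consensus. Their invariance lemma requires the stacked step of all $n$ agents to have Frobenius norm $\cO(\gamma^2)$, so the resulting stepsize shrinks with $n$. Riemannian EXTRA \cite{REXTRA} also uses a single step. So do the retraction-free methods of \cite{WL,SCGS,RFEXTRA}, whose iterates are infeasible and which need a large enough penalty parameter. These papers obtain the order $1/K$. To our knowledge, none gives the optimal dependence on the network and the dimensions, or a lower bound.

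For stochastic gradients, \cite{CGHS} and the recent method PLADOS \cite{PLADOS} achieve an asymptotic linear speedup under almost surely bounded gradients. The rate of PLADOS has a transient term $n^2/K$ and a heterogeneity term of order $K^{-2/3}$. Variance reduction \cite{DH2} improves the exponent of $\epsilon$, but for a more restrictive class of oracles than ours.

\textbf{Euclidean complexity.} Without constraints, the order $L\Delta/(\epsilon\sqrt\gamma)$ goes back to Sun and Hong \cite{SH}; see \cite{LD,Yuan} for stochastic versions. Our lower bound builds on the chain function and the random rotations of Carmon et al.\ \cite{CDHS}, the Bernoulli oracle of Arjevani et al.\ \cite{ACDFSW}, and the splitting of a chain between distant agents \cite{Scaman,SH}. These results do not transfer directly to $\M$, for a reason explained in Section~\ref{sec:lower}.

\textbf{Tools.} Gradient tracking is due to \cite{NEXT,NOS,QL}, among others, and a linear dependence on $\gamma$ in the Euclidean case appears in \cite{KLS}. Chebyshev gossip is used as in \cite{Scaman}. Evaluating gradients at the projection of an ambient variable is familiar from dual averaging \cite{DAW} and from federated learning on manifolds \cite{ZHSJ}. Keeping the \emph{average} of ambient variables near $\M$ is an idea of \cite{WL}, and Euclidean consensus was suggested as a research direction in \cite{CGHS}. Our main new tool is an invariant region defined by a second moment in operator norm (Lemma~\ref{lem:inv}). It places no condition on any single agent and does not shrink with $n$ or $r$.

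\section{Preliminaries}\label{sec:prelim}
\textbf{Notation:} For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_2$ the operator norm. The Euclidean norm of a vector is $|\cdot|$. For a stack $\ba=(a_1,\dots,a_n)$ of matrices we put
\[
\hat a=\frac1n\sum_i a_i,\qquad \ba^\perp=(a_i-\hat a)_i,\qquad \|\ba\|^2=\frac1n\sum_i\|a_i\|^2,\qquad A\ba=\Big(\sum_jA_{ij}a_j\Big)_i .
\]
A single matrix is identified with the constant stack. The letters $c,C$ denote positive absolute constants.

\begin{assumption}\label{as:net}
The agents communicate over a connected undirected graph. The matrix $W$ is symmetric, doubly stochastic and supported on the edges and the diagonal. Its second largest singular value satisfies $\sigma_2\le1-\gamma$ with $\gamma\in(0,1]$.
\end{assumption}

\subsection{Induced Arithmetic Mean}
Let $\p(z)$ be a point of $\M$ nearest to $z\in\R^{d\times r}$, that is, a maximizer of $\inp z\cdot$ on $\M$. Ties are broken by any measurable rule. If $z=\sum_l\sigma_la_lb_l^\top$ is a singular value decomposition, then $x=\p(z)$ satisfies
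\begin{equation}\label{eq:polar}
xb_l=a_l\quad\text{and}\quad x^\top a_l=b_l\qquad\text{whenever }\sigma_l>0 .
\end{equation}
Hence $z=xH$ with $H=(z^\top z)^{1/2}$. The induced arithmetic mean \cite{SS} of $\X\in\M^n$ is $\bar x=\p(\hat x)$. It minimizes $\|\X-y\|$ over $y\in\M$.

\subsection{Optimality Condition}
The projection onto the tangent space at $x\in\M$ is $\p_xy=y-x\,\sym(x^\top y)$, where $\sym(S)=(S+S^\top)/2$. It annihilates $xH$ for every symmetric $H$. The Riemannian gradient is $\grad f(x)=\p_x\nabla f(x)$.

\begin{assumption}\label{as:smooth}
There are maps $h_i:\M\to\R^{d\times r}$ with $\p_xh_i(x)=\grad f_i(x)$ such that, with $h=\frac1n\sum_ih_i$, for all $x,y\in\M$ and all $i$,
\[
\|h_i(x)-h_i(y)\|\le L\|x-y\|,\qquad f(y)\le f(x)+\inp{h(x)}{y-x}+\tfrac L2\|y-x\|^2,\qquad \|h(x)\|_2\le L .
\]
\end{assumption}

This follows from the hypothesis of \cite{CGHS} that each $\nabla f_i$ is $L_E$-Lipschitz, in two ways.
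\begin{itemize}
\item For $h_i=\nabla f_i$ we may take $L=\max\{L_E,\max_\M\|\nabla f\|_2\}$. The sizes of the local gradients do not enter.
\item For $h_i=\grad f_i$ we may take $L=L_G:=L_E+2\max_i\max_\M\|\nabla f_i\|_2$. The first two inequalities are then \cite[Lemma 2.4]{CGHS}, and the third follows from $\|\p_xy\|_2\le2\|y\|_2$.
\end{itemize}

\begin{assumption}\label{as:noise}
A query of agent $i$ at $x$ returns an unbiased estimate of $h_i(x)$ with mean squared error at most $\Xi^2$. Distinct queries use independent randomness. Exact gradients correspond to $\Xi=0$.
\end{assumption}

\begin{definition}
A configuration $\X\in\M^n$ is $\epsilon$-stationary if
$\cG(\X):=\|\grad f(\bar x)\|^2+L^2\|\X-\bar x\|^2\le\epsilon$.
\end{definition}
The factor $L^2$ makes the two terms scale in the same way. For $L\ge1$ this notion implies that of \cite[Definition 2.2]{CGHS}; for $L<1$, replace $\epsilon$ by $L^2\epsilon$.

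\subsection{Basic Lemmas}
The first lemma is a form of the classical perturbation bound for the polar factor \cite{Li}. What matters is that $z'$ is arbitrary. All proofs are in the appendices.

\begin{lemma}\label{lem:polar}
Let $z=pH$ with $p\in\M$ and $H=H^\top\succeq sI$, $s>0$. Then
\[
\inp z{x-p}\le-\frac s2\|x-p\|^2\quad\text{for all }x\in\M,\qquad \|\p(z')-p\|\le\frac2s\|z'-z\|\quad\text{for all }z'\in\R^{d\times r}.
\]
\end{lemma}

\begin{lemma}\label{lem:lip}
Under Assumption~\ref{as:smooth}, $\grad f$ is $3L$-Lipschitz on $\M$, and $f(x)-\min_\M f\le4Lr$ for all $x\in\M$.
\end{lemma}

\section{Euclidean consensus near the Stiefel manifold}\label{sec:cons}
For $\theta\in[0,1)$, call a symmetric matrix $A$ \emph{$\theta$-mixing} if $A\mathbf1=\mathbf1$ and its eigenvalues on $\mathbf1^\perp$ lie in $[0,\theta]$. Negative entries are allowed.

\begin{lemma}\label{lem:cheb}
The matrix $(I+W)/2$ is $(1-\gamma/2)$-mixing. For every $\theta\in(0,1/2]$ there is a $\theta$-mixing matrix that can be applied in $\lceil\gamma^{-1/2}\log_2(4/\theta)\rceil$ communication rounds.
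\end{lemma}

We measure the spread of a stack by
\[
N(\ba)=\max_{|w|=1}\Big(\frac1n\sum_i|\cH(a_i)w|^2\Big)^{1/2},\qquad \cH(a)=\begin{pmatrix}0&a\\a^\top&0\end{pmatrix}.
\]
This is a norm, and it is at most $\|\ba\|$ and at most $\max_i\|a_i\|_2$. For fixed $w$, the map $\ba\mapsto(\cH(a_i)w)_i$ commutes with mixing and centering. Therefore $N(\ba^\perp)\le N(\ba)$, and $N(A\ba^\perp)\le\theta N(\ba^\perp)$ if $A$ is $\theta$-mixing.

The next lemma controls the average of the polar factors, even if some of the matrices are singular. It is an averaged form of the Davis--Kahan theorem \cite{DK}.

\begin{lemma}\label{lem:dk}
Suppose $\sigma_{\min}(\hat z)\ge s>0$. Let $p=\p(\hat z)$ and $x_i=\p(z_i)$. Then every unit vector $v\in\R^r$ satisfies
$\inp{pv}{\hat xv}\ge1-2N(\Z^\perp)^2/s^2$.
\end{lemma}

It follows that the region
\[
\N=\Big\{\Z:\ N(\Z^\perp)\le\tfrac16,\ \text{ all singular values of $\hat z$ lie in }\big[\tfrac12,\tfrac54\big]\Big\}
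\]
is invariant under every perturbation that is small in operator norm.

\begin{lemma}\label{lem:inv}
Let $A$ be $\theta$-mixing and $\eta=(1-\theta)/20$. If $\Z\in\N$, $x_i=\p(z_i)$ and $\|b_i\|_2\le1/4$ for all $i$, then $(1-\eta)A\Z+\eta(\X-\bb)\in\N$. Moreover, $\N$ contains every $\X\in\M^n$ with $\|\X-\bar x\|\le1/6$.
\end{lemma}

\section{Polar gradient tracking on the Stiefel manifold}\label{sec:alg}
Let $\clip(y)$ be obtained from $y$ by replacing each singular value $\sigma$ with $\min\{\sigma,L\}$. This is the Euclidean projection onto the convex set $\{\|y\|_2\le L\}$. It is therefore nonexpansive, and it fixes $h(x)$ for every $x\in\M$.

\begin{algorithm}[ht]
\caption{Polar gradient tracking for solving \eqref{prob}}\label{alg}
\begin{algorithmic}[1]
\State Input: $\X_0\in\M^n$, a $\theta$-mixing matrix $A$, integers $B,m\ge1$. Set $\eta=(1-\theta)/20$ and $\Z_0=\X_0$.
\For{$k=0,1,\dots$}\Comment{at every agent $i$}
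\State $x_{i,k}=\p(z_{i,k})$.
\State Let $v_{i,k}$ be the average of $B$ queries at $x_{i,k}$.
\State $y_{i,k}=\sum_j(A^m)_{ij}v_{j,0}$ if $k=0$, and $y_{i,k}=\sum_jA_{ij}(y_{j,k-1}+v_{j,k}-v_{j,k-1})$ if $k\ge1$.
\State $z_{i,k+1}=(1-\eta)\sum_jA_{ij}z_{j,k}+\eta\big(x_{i,k}-\frac1{4L}\clip(y_{i,k})\big)$.
\EndFor
\end{algorithmic}
\end{algorithm}

The gradient stepsize is $\beta=\eta/(4L)$. The messages for steps 5 and 6 can be sent together, so each iteration after the first applies $A$ once. The local work is two thin singular value decompositions, which cost $\cO(dr^2)$. By Lemma~\ref{lem:inv}, $\Z_k$ stays in $\N$ for every realization of the noise.

\subsection{Convergence of polar gradient tracking}
Put
\[
\Delta=f(\bar x_0)-\min_\M f,\qquad \delta=\|\X_0-\bar x_0\|,\qquad \zeta^2=\frac1n\sum_i\|h_i(\bar x_0)-h(\bar x_0)\|^2 .
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:smooth} and~\ref{as:noise} hold and let $\delta\le1/6$. For every $K\ge1/(1-\theta)$, Algorithm~\ref{alg} satisfies
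\[
\frac1K\sum_{k=0}^{K-1}\E\,\cG(\X_k)\le C\,\frac{L\Delta+L^2\delta^2+\theta^{2m}\zeta^2}{(1-\theta)K}+C\Big(\frac1n+\theta^2\Big)\frac{\Xi^2}B .
\]
\end{theorem}

Taking $A=(I+W)/2$ and $B=m=1$ gives the following.

\begin{corollary}[Single-step consensus]\label{cor:single}
Let Assumptions~\ref{as:net}--\ref{as:noise} hold with $\Xi=0$, and let $\delta\le1/6$. With one communication round per iteration and $\beta=\gamma/(160L)$,
\[
\sum_{k=0}^\infty\cG(\X_k)\le\frac C\gamma\,(L\Delta+L^2\delta^2+\zeta^2).
\]
\end{corollary}

\begin{corollary}[Optimal complexity]\label{cor:opt}
Let Assumptions~\ref{as:net}--\ref{as:noise} hold, let all agents start at the same point, and put $\nu=\min\{n,\Xi^2/\epsilon\}$. For a suitable choice of $A,B,m$, Algorithm~\ref{alg} achieves $\frac1K\sum_{k<K}\E\,\cG(\X_k)\le\epsilon$ after $K=\cO(1+L\Delta/\epsilon)$ iterations. It uses
\[
\cO\Big(K\Big(1+\frac{\Xi^2}{n\epsilon}\Big)\Big)\ \text{queries per agent}\quad\text{and}\quad
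\cO\Big(\frac{K\log(2+\nu)+\log(1+\zeta^2/\epsilon)}{\sqrt\gamma}\Big)\ \text{communication rounds}.
\]
All implied constants are absolute.
\end{corollary}

In particular, an iterate with a uniformly random index is $\epsilon$-stationary in expectation. A common start is always available, for instance $(I_r,0)^\top$. Any $\X_0$ with $s=\sigma_{\min}(\hat x_0)>0$ can be used as well. One first applies an $s/(12\sqrt r)$-mixing matrix and projects, which gives $\delta\le1/6$ by Lemma~\ref{lem:polar}.

\section{Lower bounds on the Stiefel manifold}\label{sec:lower}
We allow the following algorithms. The agents share a starting point $x_0\in\M$ and a random seed, and they follow a fixed schedule of rounds. In an \emph{oracle round}, each agent makes a prescribed number of simultaneous queries to a stochastic oracle for $\nabla f_i$, at points with $\|x\|_2\le2$. In a \emph{communication round}, each agent sends arbitrary messages to its neighbors. At the end, a list of \emph{candidates} in $\M$ is computed from the joint knowledge of all agents. This list may contain all local iterates and all their induced means. Local computation is unlimited, and we make no linear-span assumption. We call the algorithm \emph{$Q$-bounded} if there are at most $Q$ queries and at most $Q$ candidates.

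\begin{theorem}\label{thm:lower}
For every $\gamma\in(0,c]$ there are networks with arbitrarily many agents that satisfy Assumption~\ref{as:net} and have the following property. Let $r,Q\ge1$, $L,\epsilon>0$ and $\Xi\ge0$, and let
\[
C\epsilon/L\le\Delta\le4Lr,\qquad d\ge Cr^2Q\,\frac{L\Delta}\epsilon\Big(1+\frac{L^2}\epsilon\Big).
\]
Consider a $Q$-bounded algorithm for which one of the following holds:
\begin{enumerate}
\item[(a)] it has at most $cL\Delta/\epsilon$ oracle rounds;
\item[(b)] it has at most $cL\Delta/(\epsilon\sqrt\gamma)$ communication rounds;
\item[(c)] it makes at most $cL\Delta\Xi^2/\epsilon^2$ queries in total;
\item[(d)] any two queries of the same agent are separated by a communication round, there are at most $cL\Delta\log(\Xi^2/\epsilon)/(\epsilon\sqrt\gamma)$ communication rounds, and $\Xi^2/\epsilon\ge C/\gamma^2$, $L\Delta/\epsilon\ge C\log n$.
\end{enumerate}
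Then there is an instance with $L_G\le L$, $f(x_0)-\min_\M f\le\Delta$, $\zeta^2\le1024\epsilon$ and variance at most $\Xi^2$ on which, with probability at least $3/4$, every candidate $x$ has $\|\grad f(x)\|^2\ge4\epsilon$.
\end{theorem}

The instance satisfies Assumption~\ref{as:smooth} for both choices of $h_i$. By Lemma~\ref{lem:lip}, no instance has a gap above $4Lr$, so the upper limit on $\Delta$ is no restriction. Parts (a)--(c) show that Corollary~\ref{cor:opt} is optimal in oracle rounds and in samples. For exact gradients it is also optimal in communication, as soon as $\log(1+\zeta^2/\epsilon)=\cO(L\Delta/\epsilon)$. In the regime of part (d), it has the optimal total number of rounds when each agent draws one sample per round.

The difficulty is that $\M$ creates stationary points. The linear function $\inp Vx$ with $V\in\M$ is stationary at each of the $2^r$ points $V\,\mathrm{diag}(\pm1,\dots,\pm1)$. A Euclidean hard function may therefore become easy on $\M$ after a reflection. We add to the chain of \cite{CDHS} a term that reacts to the norm of an entire block of coordinates, which rules out such shortcuts.

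\section{Conclusions}
We determined, up to absolute constants, the oracle complexity of \eqref{prob} in high dimension and its communication complexity for exact gradients, apart from an additive warm-up term. The same method works with single-step consensus and a stepsize independent of $n$, $d$ and $r$.

Some questions remain. Our results concern Algorithm~\ref{alg}, and we do not claim these rates for DRGTA itself. We have not shown that the warm-up term is necessary, nor that the factor $\log(2+\nu)$ is necessary when agents may draw large batches between rounds. Finally, our $L$ dominates $\max_\M\|\nabla f\|_2$. We do not know whether $L_E$ alone can replace it when Euclidean gradients are available.

\appendix
\section{Proofs for Section~\ref{sec:prelim}}
For $p,x\in\M$ we have $(x-p)^\top(x-p)=2I-2\,\sym(p^\top x)$. Thus, for symmetric $H$,
\begin{equation}\label{eq:id}
\inp{pH}{x-p}=-\tfrac12\Tr\big(H(x-p)^\top(x-p)\big).
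\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:polar}}]
The first claim follows from \eqref{eq:id}. For $x=\p(z')$ we have $\inp{z'}{x-p}\ge0$. Hence $\frac s2\|x-p\|^2\le\inp{z'-z}{x-p}\le\|z'-z\|\,\|x-p\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lip}}]
For $x,y\in\M$ and $g=h(y)$,
\[
\p_yg-\p_xg=(x-y)\,\sym(x^\top g)+y\,\sym((x-y)^\top g).
\]
This has norm at most $2L\|x-y\|$, and $\|\p_x(h(x)-h(y))\|\le L\|x-y\|$. The first claim follows.

At a minimizer $x^*$ we have $h(x^*)=x^*H$ with $H$ symmetric and $\|H\|_2\le L$. Assumption~\ref{as:smooth} and \eqref{eq:id} give $f(x)-f(x^*)\le L\|x-x^*\|^2\le4Lr$.
\end{proof}

\section{Proofs for Section~\ref{sec:cons}}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cheb}}]
The first claim is immediate. Put $\tilde W=(2W+\gamma I)/(2-\gamma)$. Its eigenvalues on $\mathbf1^\perp$ lie in $[-1,1]$, and $\tilde W\mathbf1=b\mathbf1$ with $b=(2+\gamma)/(2-\gamma)\ge1+\gamma$. Let $T_R$ be the Chebyshev polynomial of degree $R$ and set
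\[
A=\frac{I+T_R(\tilde W)}{1+T_R(b)} .
\]
Then $A\mathbf1=\mathbf1$, and the other eigenvalues of $A$ lie in $[0,2/T_R(b)]$. Finally, $2T_R(b)\ge(b+\sqrt{b^2-1})^R\ge(1+\sqrt\gamma)^R\ge2^{R\sqrt\gamma}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dk}}]
Put $H=\cH(\hat z)$, $H_i=\cH(z_i)$ and $w=(pv,v)/\sqrt2$. Each singular pair $(a_l,b_l)$ of $\hat z$ is an eigenvector of $H$ with eigenvalue $\sigma_l\ge s$. By \eqref{eq:polar}, $w$ lies in their span. So $|e^{-tH}w|\le e^{-st}$ for $t\ge0$.

Let $\Pi_i$ be the spectral projector of $H_i$ for $(-\infty,0]$, so that $\|\Pi_ie^{tH_i}\|_2\le1$ for $t\ge0$. The function $t\mapsto\Pi_ie^{tH_i}e^{-tH}w$ equals $\Pi_iw$ at $0$ and tends to $0$ at infinity. Integrating its derivative gives
\[
|\Pi_iw|\le\int_0^\infty|(H_i-H)e^{-tH}w|\,dt .
\]
Since $H_i-H=\cH(z_i-\hat z)$, Minkowski's inequality yields
\[
\Big(\frac1n\sum_i|\Pi_iw|^2\Big)^{1/2}\le\int_0^\infty N(\Z^\perp)e^{-st}\,dt=\frac{N(\Z^\perp)}s .
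\]
By \eqref{eq:polar}, the symmetric contraction $\cH(x_i)$ is the identity on the range of $I-\Pi_i$. Hence
\[
\inp{pv}{x_iv}=w^\top\cH(x_i)w\ge1-2|\Pi_iw|^2 .
\]
Averaging over $i$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:inv}}]
Let $\Z'=(1-\eta)A\Z+\eta(\X-\bb)$. Since $\|x_i-b_i\|_2\le5/4$,
\[
N(\Z'^\perp)\le\frac\theta6+\frac{5\eta}4=\frac\theta6+\frac{1-\theta}{16}\le\frac16 .
\]
The mean is $\hat z'=(1-\eta)\hat z+\eta(\hat x-\hat b)$, so $\|\hat z'\|_2\le5/4$. Let $p=\p(\hat z)$ and $|v|=1$. Lemma~\ref{lem:dk} with $s=1/2$ gives
\[
|\hat z'v|\ge\inp{pv}{\hat z'v}\ge\frac{1-\eta}2+\eta\Big(1-\frac8{36}-\frac14\Big)\ge\frac12 .
\]
Thus $\Z'\in\N$. For the last claim, $N(\X^\perp)\le\|\X^\perp\|\le\|\X-\bar x\|\le1/6$ and $\|\hat x-\bar x\|\le1/6$.
\end{proof}

\section{Proofs for Section~\ref{sec:alg}}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
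Steps 1--4 hold for every realization of the noise $\xi_{i,k}=v_{i,k}-h_i(x_{i,k})$. By Lemma~\ref{lem:inv}, $\Z_k\in\N$ for all $k$. Put
\[
q=1-\theta,\qquad\beta=\frac\eta{4L}=\frac q{80L},\qquad p_k=\p(\hat z_k),\qquad d_k=p_{k+1}-p_k .
\]
Then $p_0=\bar x_0$, and $\hat z_k=p_kH_k$ with $\frac12I\preceq H_k\preceq\frac54I$. For a sequence $a=(a_k)$ write $[a]=(\sum_{k=0}^{K-1}\|a_k\|^2)^{1/2}$. Define
\[
E_k=\|\Y_k-h(p_k)\|+4L\|\X_k-p_k\|,
\]
\[
E=[(E_k)],\qquad X=[(\X_k-p_k)],\qquad Y=[(\Y_k-h(p_k))],\qquad S=[d]/\beta .
\]
In particular $E\le Y+4LX$. We will use that $a_{k+1}=\lambda a_k+b_k$ with $0\le\lambda\le\theta$ implies
\begin{equation}\label{eq:young}
[a]\le\frac{\|a_0\|}{\sqrt q}+\frac{[b]}{1-\lambda}.
\end{equation}
This is Young's convolution inequality together with $1-\lambda^2\ge q$.

\emph{Step 1: descent.} Averaging step 6 of the algorithm gives
\begin{equation}\label{eq:mean}
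\hat z_{k+1}=p_k\big((1-\eta)H_k+\eta I\big)-\beta\big(h(p_k)+\omega_k\big),
\end{equation}
where
\[
\omega_k=\frac1n\sum_i\clip(y_{i,k})-h(p_k)-4L(\hat x_k-p_k).
\]
Since $\clip$ is nonexpansive and fixes $h(p_k)$, we have $\|\omega_k\|\le E_k$. The definition of $p_{k+1}$ gives $\inp{\hat z_{k+1}}{d_k}\ge0$. Applying Lemma~\ref{lem:polar} with $s=1/2$ to the first term of \eqref{eq:mean}, we get
\[
\beta\inp{h(p_k)+\omega_k}{d_k}\le-\tfrac14\|d_k\|^2 .
\]
Now use Assumption~\ref{as:smooth}, $\beta L\le1/8$ and $E_k\|d_k\|\le2\beta E_k^2+\|d_k\|^2/(8\beta)$ to obtain
\[
f(p_{k+1})\le f(p_k)-\frac{\|d_k\|^2}{4\beta}+E_k\|d_k\|+\frac L2\|d_k\|^2\le f(p_k)-\frac{\|d_k\|^2}{16\beta}+2\beta E_k^2 .
\]
Summing over $k<K$ gives $S^2\le16\Delta/\beta+32E^2$. Hence
\begin{equation}\label{eq:S}
S\le4\sqrt{\Delta/\beta}+6E .
\end{equation}

\emph{Step 2: consensus error.} The stack $(x_{i,k}-\clip(y_{i,k})/(4L))_i$ is within $E_k/(4L)$ of the constant stack $p_k-h(p_k)/(4L)$. Therefore
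\[
\|\Z_{k+1}^\perp\|\le\theta\|\Z_k^\perp\|+\beta E_k .
\]
Lemma~\ref{lem:polar} gives $\|\X_k-p_k\|\le4\|\Z_k^\perp\|$. By \eqref{eq:young} and $\|\Z_0^\perp\|\le\delta$,
\begin{equation}\label{eq:X}
LX\le\frac{4L\delta}{\sqrt q}+\frac{4L\beta}qE=\frac{4L\delta}{\sqrt q}+\frac E{20}.
\end{equation}

\emph{Step 3: tracking error.} Put
\[
\bg_k=(h_i(p_k))_i,\qquad\be_k=\bv_k-\bg_k,\qquad\bs_k=\Y_k^\perp-A\be_k^\perp .
\]
By Assumption~\ref{as:smooth}, $[\be]\le LX+[\bxi]$ and $[\hat e]\le LX+[\hat\xi]$. Step 5 of the algorithm preserves $\hat y_k=\hat v_k$, so
\begin{equation}\label{eq:split}
\Y_k-h(p_k)=\hat e_k+A\be_k^\perp+\bs_k .
\end{equation}
The same step gives
\[
\bs_{k+1}=A\bs_k-A(I-A)\be_k^\perp+A(\bg_{k+1}-\bg_k)^\perp,\qquad \bs_0=A^m\bg_0^\perp+(A^m-A)\be_0^\perp .
\]
Apply \eqref{eq:young} along each vector of an orthonormal eigenbasis of $A$ on $\mathbf1^\perp$. For the eigenvalue $\lambda$, the factor $1-\lambda$ coming from $I-A$ cancels the denominator in \eqref{eq:young}. Summing over the eigenvectors by Minkowski's inequality, and using $\|\bg_{k+1}-\bg_k\|\le L\|d_k\|$, we find
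\[
[\bs]\le\frac{\|\bs_0\|}{\sqrt q}+\theta[\be]+\frac{L[d]}q,\qquad\|\bs_0\|\le\theta^m\zeta+L\delta+\theta\|\bxi_0\| .
\]
Since $L[d]/q=S/80$, equation \eqref{eq:split} yields
\begin{equation}\label{eq:Y}
Y\le3LX+\frac S{80}+\Omega,\qquad\Omega:=[\hat\xi]+2\theta[\bxi]+\frac{\theta^m\zeta+L\delta+\theta\|\bxi_0\|}{\sqrt q}.
\end{equation}

\emph{Step 4: combining the estimates.} By \eqref{eq:S}, \eqref{eq:X} and \eqref{eq:Y},
\[
E\le7LX+\frac S{80}+\Omega\le\frac{17}{40}E+\frac1{20}\sqrt{\Delta/\beta}+\frac{28L\delta}{\sqrt q}+\Omega .
\]
We have $L\delta/\sqrt q\le\Omega$ and $\Delta/\beta=80L\Delta/q$. Together with \eqref{eq:S} this gives
\begin{equation}\label{eq:ES}
E^2+S^2\le C(L\Delta/q+\Omega^2).
\end{equation}

Next apply $\p_{p_k}$ to \eqref{eq:mean}. The left side becomes $\p_{p_k}(p_{k+1}H_{k+1})=\p_{p_k}(d_kH_{k+1})$. The right side becomes $-\beta(\grad f(p_k)+\p_{p_k}\omega_k)$. Thus
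\[
\|\grad f(p_k)\|\le\frac{5\|d_k\|}{4\beta}+E_k .
\]
Lemma~\ref{lem:polar} with $z=p_k$ and $z'=\hat x_k$ gives $\|\bar x_k-p_k\|\le2\|\X_k-p_k\|\le E_k/(2L)$. Also $\|\X_k-\bar x_k\|\le\|\X_k-p_k\|$. By Lemma~\ref{lem:lip},
\[
\|\grad f(\bar x_k)\|\le\frac{5\|d_k\|}{4\beta}+\frac52E_k,\qquad L\|\X_k-\bar x_k\|\le\frac14E_k .
\]
Hence \eqref{eq:ES} implies $\sum_{k<K}\cG(\X_k)\le C(L\Delta/q+\Omega^2)$.

\emph{Step 5: expectation.} Assumption~\ref{as:noise} gives $\E\|\hat\xi_k\|^2\le\Xi^2/(nB)$ and $\E\|\bxi_k\|^2\le\Xi^2/B$. Since $1/q\le K$,
\[
\E\,\Omega^2\le C\,\frac{\theta^{2m}\zeta^2+L^2\delta^2}q+CK\Big(\frac1n+\theta^2\Big)\frac{\Xi^2}B .
\]
Dividing by $K$ proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:opt}}]
Let $\theta=(4+\nu)^{-1/2}\le1/2$ and take $A$ from Lemma~\ref{lem:cheb}. Let $m$ be the least positive integer with $\theta^{2m}\zeta^2\le\epsilon$. For an absolute constant $C'\ge2$ put
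\[
K=\lceil C'(1+L\Delta/\epsilon)\rceil,\qquad B=\lceil C'(1+\Xi^2/(n\epsilon))\rceil .
\]
Then $\Xi^2/B\le\nu\epsilon/C'$ and $(1/n+\theta^2)\nu\le2$. The bound of Theorem~\ref{thm:main} is thus at most $4C\epsilon/C'$, which is at most $\epsilon$ for $C'\ge4C$.

Each agent makes $KB$ queries. The matrix $A$ is applied at most $K+m$ times, at a cost of $\cO(\gamma^{-1/2}\log(1/\theta))$ rounds each. Finally, $(m-1)\log(1/\theta)\le\log(1+\zeta^2/\epsilon)$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}
We construct a network and a random instance, and then bound how fast the agents can learn the instance.

\subsection{The network}
\begin{lemma}\label{lem:net}
For every $\gamma\in(0,c]$ there are an integer $\ell\in[c/\sqrt\gamma,1/\sqrt\gamma]$ and arbitrarily large networks satisfying Assumption~\ref{as:net} such that
\begin{enumerate}
\item[(i)] there are sets $S_0,S_1$ of at least $n/4$ agents each, at distance at least $\ell$ from each other;
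\item[(ii)] every ball of radius $s$ contains at most $C\ell\,2^{s/\ell}$ agents.
\end{enumerate}
\end{lemma}
\begin{proof}
There are arbitrarily large $3$-regular graphs whose second smallest Laplacian eigenvalue is at least an absolute constant $c_0>0$ \cite{HLW}. Take one with $n_0$ vertices, called branch vertices, and replace each edge by a path with $8\ell$ edges. Then $n\le12n_0\ell$. Let $W=I-\mathcal L/6\succeq0$, where $\mathcal L$ is the Laplacian of the new graph.

Let $g$ be a function on the vertices, $D=g^\top\mathcal Lg$, and $\bar g$ the mean of $g$ on the branch vertices. By Cauchy--Schwarz along each path,
\[
\sum_{a\text{ branch}}(g(a)-\bar g)^2\le8\ell D/c_0 .
\]
Assign to each vertex $v$ a nearest branch vertex $a_v$. In the same way, $\sum_v(g(v)-g(a_v))^2\le64\ell^2D$. Each branch vertex is assigned to at most $24\ell$ vertices, so $\sum_v(g(v)-\bar g)^2\le C\ell^2D$. Hence $1-\sigma_2\ge c'/\ell^2$ for an absolute $c'\le1$, and we take $\ell=\lfloor\sqrt{c'/\gamma}\rfloor$.

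For (i), take the vertices at distance at most $\ell$ from the set of branch vertices, and those at distance at least $3\ell$ from it. Each set has at least $3n_0\ell\ge n/4$ elements. For (ii), the original graph is $3$-regular, so a ball of radius $s$ meets at most $C2^{s/\ell}$ of the paths.
\end{proof}

\subsection{The hard instance}
Fix a nondecreasing $C^2$ function $\psi$ that is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Let $\phi(t)=2+\arctan t\in(0,4)$. Then $\phi'$ is even and positive, and $\phi'\ge\frac12$ on $[-1,1]$. Put $J=I_r/\sqrt r$, so that $\|J\|=1$. For $w=(w_1,\dots,w_T)\in(\R^{r\times r})^T$ write $t_j=\inp J{w_j}$. With a parameter $\kappa\ge1$, define $F_1(w)=-\phi(t_1)$ and, for $2\le j\le T$,
\[
F_j(w)=\psi(-t_{j-1})\phi(-t_j)-\big[\psi(t_{j-1})+\psi(\|w_{j-1}\|/\kappa)\big]\phi(t_j).
\]
For $I\subseteq[T]$ let $F_I=\sum_{j\in I}F_j$. There is an absolute constant $C_0\ge1$, independent of $\kappa$, $T$ and $r$, for which the following properties hold.
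\begin{enumerate}
\item[(F1)] $F_j\in[-8,4]$, $\|\nabla F_j\|\le C_0$, and $\nabla F_I$ is $C_0$-Lipschitz.
\item[(F2)] If $j\ge2$ and $\|w_{j-1}\|\le1/2$, then $\nabla F_j(w)=0$.
\item[(F3)] $\nabla_{w_j}F_I=a_jJ+b_jw_j$ with scalars $|a_j|\le C_0$ and $|b_j|\le C_0/\kappa^2$.
\item[(F4)] If $I=[T]$ and $j$ is the first index with both $|t_j|<1$ and $\|w_j\|<\kappa$, then $a_j\le-1/2$.
\end{enumerate}
For (F1), the functions $\psi$, $\phi$ and $\psi(\|\cdot\|/\kappa)$ have uniformly bounded derivatives up to order two, and each $w_j$ occurs in at most two terms. Property (F2) follows from $|t_{j-1}|\le\|w_{j-1}\|$.

In (F3), $a_j$ collects the derivatives with respect to the explicit variable $t_j$. The coefficient $b_j$ is either $0$ or $-\phi(t_{j+1})\psi'(\|w_j\|/\kappa)/(\kappa\|w_j\|)$, and it vanishes unless $\|w_j\|\ge\kappa/2$.

For (F4), either $j=1$ or one of the three values of $\psi$ in $F_j$ equals $1$. So $F_j$ contributes at most $-\phi'(t_j)\le-\frac12$ to $a_j$. If $j<T$, then $F_{j+1}$ contributes $-\psi'(-t_j)\phi(-t_{j+1})-\psi'(t_j)\phi(t_{j+1})\le0$.

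Now set
\[
\kappa=16C_0,\qquad\mu=\frac L{12C_0},\qquad\lambda=\frac{8\sqrt\epsilon}\mu,\qquad T=\Big\lfloor\frac{c_1L\Delta}\epsilon\Big\rfloor .
\]
Since $\Delta\le4Lr$, a small enough absolute constant $c_1$ ensures that
\begin{equation}\label{eq:param}
12\mu\lambda^2T\le\Delta,\qquad \kappa C_0\lambda\sqrt{T/r}\le\tfrac18 .
\end{equation}
The hypothesis $\Delta\ge C\epsilon/L$ gives $T\ge2$. Let $V=(V_1,\dots,V_T)\in\St(d,rT)$ consist of $d\times r$ blocks and satisfy $V^\top x_0=0$. Define
\[
w_j(x)=V_j^\top x/\lambda,\qquad g_I(x)=\mu\lambda^2F_I(w(x)).
\]
The agents in $S_1$ \emph{own} the odd indices $j\in[T]$, and those in $S_0$ own the even ones. If $i\in S_b$ and $I$ is the set of indices it owns, put $f_i=(n/|S_b|)g_I$. All other agents have $f_i=0$. Then $f=g_{[T]}$.

\begin{lemma}\label{lem:inst}
This instance has $L_G\le L$, $f(x_0)-\min_\M f\le\Delta$ and $\zeta^2\le1024\epsilon$. If $x\in\M$ and $\|w_T(x)\|\le1/2$, then $\|\grad f(x)\|^2\ge4\epsilon$.
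\end{lemma}
\begin{proof}
By (F1), $\nabla f_i$ is Lipschitz with constant $4\mu C_0=L/3$. By (F3),
\[
\nabla g_I(x)=\frac{\mu\lambda}{\sqrt r}\sum_ja_jV_j+\mu\sum_jb_jV_jV_j^\top x .
\]
The blocks $V_j$ have mutually orthogonal ranges. So for $x\in\M$, \eqref{eq:param} gives
\begin{equation}\label{eq:op}
\|\nabla g_I(x)\|_2\le\mu C_0\Big(\lambda\sqrt{T/r}+\frac1{\kappa^2}\Big)\le\frac{3\mu}{16\kappa}.
\end{equation}
Hence $\|\nabla f_i\|_2\le L/3$ on $\M$, and $L_G\le L$. The bound on the gap follows from (F1) and \eqref{eq:param}. At $x_0$ we have $w=0$, and only $F_1$ has a nonzero gradient. Thus $\|\nabla f_i(x_0)\|\le4\mu\lambda=32\sqrt\epsilon$, which bounds $\zeta$.

If $\|w_T(x)\|\le1/2$, the index $j$ of (F4) exists. Put $H=\sym(x^\top\nabla f(x))$, so that $\grad f(x)=\nabla f(x)-xH$. Test against the matrix $V_jJ$, which has norm $1$. By \eqref{eq:op} and $\|w_j\|<\kappa$,
\[
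\inp{\grad f(x)}{V_jJ}=\mu\lambda(a_j+b_jt_j)-\lambda\inp{w_jH}J\le\mu\lambda\Big(-\frac12+\frac{C_0}{\kappa^2}+\frac3{16}\Big)\le-\frac{\mu\lambda}4=-2\sqrt\epsilon .\qedhere
\]
\end{proof}

It remains to define the oracle. Let $\pi=\min\{1,1024C_0^2\epsilon/\Xi^2\}$, with $\pi=1$ if $\Xi=0$. Each query has its own independent coin $\chi\sim\mathrm{Bernoulli}(\pi)$. For a query at $x$, let $m$ be the largest $j$ with $\|w_j(x)\|>1/2$, or $m=0$ if there is none. An agent in $S_b$ receives
\begin{equation}\label{eq:oracle}
\frac n{|S_b|}\Big(\sum_{j\le m,\ j\text{ owned}}\nabla g_{\{j\}}(x)+\frac\chi\pi\,\mathbf1\{m+1\text{ is owned}\}\,\nabla g_{\{m+1\}}(x)\Big),
\end{equation}
and all other agents receive $0$. By (F2) this estimate is unbiased. By (F1) its variance is at most $(4\mu\lambda C_0)^2(1-\pi)/\pi\le\Xi^2$.

\subsection{The flow of information}
For two queries, write $q'\prec q$ if the schedule allows the answer to $q'$ to reach the agent making $q$ before $q$ is made. This is a strict partial order. A \emph{chain} is a sequence $q_1\prec\dots\prec q_T$ in which $q_j$ has coin $1$ and is made by an agent that owns $j$. Choose $V$ uniformly at random subject to $V^\top x_0=0$, independently of the seed and the coins.

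\begin{lemma}\label{lem:flow}
Let $d\ge r(T+1)+256r^2QT/\lambda^2$. With probability at least $7/8$, either a chain exists or every candidate $x$ has $\|w_T(x)\|\le1/2$.
\end{lemma}
\begin{proof}
Condition on the seed and the coins. We define two levels for each query by induction along the schedule. Let $\alpha(q)=\max_{q'\prec q}\alpha^+(q')$, with $\max\emptyset=0$. Let $\alpha^+(q)=\alpha(q)+1$ if $q$ has coin $1$ and its agent owns $\alpha(q)+1$, and $\alpha^+(q)=\alpha(q)$ otherwise. The levels do not depend on $V$. If some query has $\alpha^+(q)=T$, then tracing the increments backwards produces a chain. So assume that all levels are at most $T-1$.

Consider an ideal run in which each query $q$ is answered by \eqref{eq:oracle}, but with $m$ replaced by the largest $j\le\alpha(q)$ such that $\|w_j(x)\|>1/2$, or by $0$ if there is none. The function $g_{\{j\}}$ involves only $V_{j-1}$ and $V_j$. By induction, in the ideal run the point of $q$ is a function of $V_1,\dots,V_{\alpha(q)}$, and its answer is a function of $V_1,\dots,V_{\alpha^+(q)}$. The candidates are functions of $V_1,\dots,V_{T-1}$.

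Let $x$ be a function of $V_1,\dots,V_a$ with $\|x\|_2\le2$, and let $a<j\le T$. Given $V_1,\dots,V_a$, each column of $V_j$ is uniform on the unit sphere of a subspace of dimension at least $d-rT$. Therefore $\E\|V_j^\top x\|^2\le4r^2/(d-rT)$, and Markov's inequality gives
\[
\Pr\big(\|w_j(x)\|>\tfrac12\big)\le\frac{16r^2}{\lambda^2(d-rT)} .
\]
Take a union bound over at most $2QT$ pairs $(x,j)$. With probability at least $7/8$, every ideal query $q$ has $\|w_j\|\le1/2$ for all $j>\alpha(q)$, and every ideal candidate has $\|w_T\|\le1/2$. On this event the two definitions of $m$ agree at every query. By induction, the real run then coincides with the ideal one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Use the network of Lemma~\ref{lem:net}. The hypothesis on $d$ implies that of Lemma~\ref{lem:flow}. We claim that in each of the four cases a chain exists with probability at most $1/8$, provided $c$ is small and $C$ is large.

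(a) A chain needs $T$ distinct oracle rounds.

(b) Consecutive queries of a chain are made in $S_0$ and $S_1$ alternately. So a chain needs at least $(T-1)\ell$ communication rounds.

(c) There are at most $T/(8\pi)$ queries. By Markov's inequality, $T$ coins equal $1$ with probability at most $1/8$.

(d) Let $R$ be the number of communication rounds. The hypotheses give
\[
R+1\le\tfrac14T\ell\log_2(1/\pi),\qquad 1/\pi\ge C'\ell^4,\qquad T\ge8\log_2(8n),
\]
where $C'\ge2$ is an absolute constant that we may take as large as we like. The communication rounds cut the schedule into $R+1$ slots, and each agent makes at most one query per slot. A chain is determined by slots $\tau_1<\dots<\tau_T$ and agents $i_1,\dots,i_T$ with $\mathrm{dist}(i_j,i_{j+1})\le\tau_{j+1}-\tau_j$. By Lemma~\ref{lem:net}(ii) and $\binom{R+1}T\le(e(R+1)/T)^T$, the expected number of chains is at most
\[
\binom{R+1}T\,n\,(C\ell)^T\,2^{R/\ell}\,\pi^T\le n\big(C\ell^2\pi^{3/4}\log_2(1/\pi)\big)^T\le n\,\pi^{T/8}\le\frac18 .
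\]
The middle inequality uses $\ell^2\pi^{1/2}\le C'^{-1/2}$ and the boundedness of $\pi^{1/8}\log_2(1/\pi)$. This proves the claim.

By the claim and Lemmas~\ref{lem:inst} and~\ref{lem:flow}, with probability at least $3/4$ over $V$, the seed and the coins, every candidate satisfies $\|\grad f(x)\|^2\ge4\epsilon$. By averaging, some fixed $V$ has the same property with probability at least $3/4$ over the seed and the coins.
\end{proof}

\end{document}
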